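# A short proof of singular quantum reduction, and removal of the complete intersection hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bordemann, Herbig and Pflaum proved that a singular symplectic quotient has a continuous star product if the moment map generates the ideal of its zero set and is a complete intersection. We give a short proof. It uses no BRST algebra, no homological perturbation theory, and neither the division theorem nor the extension theorem of Bierstone and Schwarz. A separate argument then removes the complete intersection hypothesis, answering a question of Herbig, Iyengar and Pflaum.

## 1. Introduction

Let a compact Lie group $G$ act on a symplectic manifold $M$ with equivariant moment map $J:M\to\mathfrak g^*$. Write $J_\xi=\langle J,\xi\rangle$, and let $J_1,\dots,J_\ell$ be the components of $J$ in a basis. We assume that $Z=J^{-1}(0)$ is nonempty. Functions take values in $\mathbb K=\mathbb R$ or $\mathbb C$.

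Let $C^\infty(Z)$ be the space of restrictions to $Z$ of smooth functions on $M$, with the quotient Fréchet topology. The algebra of smooth functions on the reduced space $Z/G$, also called the Dirac reduced algebra, is
$$B=C^\infty(Z)^G .$$
Its Poisson bracket is $\{F|_Z,F'|_Z\}=\{F,F'\}|_Z$ for invariant $F,F'\in C^\infty(M)$.

A *continuous star product* on $B$ is an associative $\mathbb K[[\nu]]$-bilinear product $f*g=\sum_k\nu^kc_k(f,g)$ on $B[[\nu]]$, with unit $1$, such that each $c_k:B\times B\to B$ is continuous and
$$c_0(f,g)=fg,\qquad c_1(f,g)-c_1(g,f)=\{f,g\}.$$

Consider two hypotheses.

* **(a)** The $J_a$ generate the ideal of smooth functions vanishing on $Z$.
* **(b)** The Koszul complex of $J_1,\dots,J_\ell$ over $C^\infty(M)$ is acyclic.

**Theorem A** (Bordemann–Herbig–Pflaum [2, Corollary 6.4]). *Let $G$ be compact and connected, and assume (a) and (b). Then $B$ has a continuous star product. It is the degree zero part of a graded associative product on $H^\bullet(\mathfrak g,C^\infty(Z))[[\nu]]$ deforming the cup product.*

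### Previous work

The proof in [2] extends the BRST method of Bordemann, Herbig and Waldmann [3]; see also [9, 14]. It first makes the Koszul complex continuously contractible, using the deep extension and division theorems of Bierstone and Schwarz [1]. It then quantizes the BRST algebra and transfers the product by two perturbation lemmas.

Simplifications are known in neighbouring settings. For regular values of $J$, Gutt and Waldmann [8] work with the Koszul complex alone. They still use a contracting homotopy, whose continuity in the singular case is what the division theorem supplies. In algebraic geometry, the flatness of quantum reduction by a regular sequence has a short standard proof, found for example in Losev [12]. Lemma 1 below is that argument. It says nothing about continuity.

### What is new

Two steps replace the deep analysis.

1. No continuous division is needed. Given a continuous extension operator, the open mapping theorem makes the reduced product continuous (Section 2).
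2. The extension operator has an elementary construction, because the singularities of $Z$ are cones (Section 3).

Sections 2 and 3 are the whole proof of Theorem A. Section 4, which that proof does not use, gives a stronger result.

**Theorem B.** *For every compact $G$, hypothesis (a) alone implies that $B$ has a continuous star product. For connected $G$, all of Theorem A holds without (b).*

Whether (b) can be dropped is posed as an open problem at the end of [10], and I know of no earlier solution. For example, angular momentum in $\mathbb R^n$ with $n\ge3$ satisfies (a) but not (b) [2, §2.2].

### Standard results used

Besides the open mapping and closed graph theorems, the construction uses two textbook facts about the smooth manifold $M$. The earlier proof also needs both, the second in order to make $J$ locally analytic.

**Fedosov's star product** ([4]; see [7, §6]). Choose a $G$-invariant symplectic connection. Fedosov's construction, with no added two-forms, gives a $G$-invariant bidifferential star product $\star$ on $\mathcal A=C^\infty(M)[[\nu]]$ such that
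$$J_\xi\star f-f\star J_\xi=\nu\{J_\xi,f\}\qquad(\xi\in\mathfrak g,\ f\in\mathcal A).\tag{1}$$

**The Marle–Guillemin–Sternberg normal form** ([15, §2]). Let $z\in Z$ have stabilizer $H$, and choose an $H$-invariant decomposition $\mathfrak g=\mathfrak h\oplus\mathfrak m$. There is a symplectic $H$-module $V$, with homogeneous quadratic moment map $J_V$, such that a neighbourhood of the orbit of $z$ is isomorphic, as a Hamiltonian $G$-space, to a neighbourhood of the zero section in
$$G\times_H(\mathfrak m^*\times V),\qquad J[g,\mu,v]=\operatorname{Ad}^*_g\big(\mu+J_V(v)\big).\tag{2}$$
This model is the symplectic quotient of $T^*G\times V$ by $H$, and $z$ corresponds to $[1,0,0]$. Here $G$ need not be connected.

## 2. The reduced product

As usual in quantum Hamiltonian reduction, consider the left ideal
$$L=\sum_a\mathcal A\star J_a .$$
The *leading coefficient* of a nonzero series in $\nu$ is its first nonzero coefficient. We need two properties.

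* **(L)** The leading coefficient of every nonzero element of $L$ vanishes on $Z$.
* **(E)** There is a continuous linear map $E:C^\infty(Z)\to C^\infty(M)$ with $(Ef)|_Z=f$.

**Lemma 1.** *Hypothesis (b) implies (L).*

*Proof.* Suppose that $u=\sum u^a\star J_a$ is divisible by $\nu$. Then the constant terms satisfy $\sum u^a_0J_a=0$. Exactness of the Koszul complex in degree one gives $u_0^a=\sum_b w^{ab}J_b$ with $w^{ab}=-w^{ba}$. Write $u^a=\sum_bw^{ab}\star J_b+\nu v^a$. By antisymmetry and (1),
$$u=\frac\nu2\sum_{a,b}w^{ab}\star\{J_b,J_a\}+\nu\sum_av^a\star J_a .$$
Each $\{J_b,J_a\}$ is a constant linear combination of the $J_c$, so $u/\nu\in L$. Repeating this, the leading coefficient of any nonzero element of $L$ is the constant term of an element of $L$. Such a constant term vanishes on $Z$. ∎

**Proposition 2.** *If (a), (L) and (E) hold, then $B$ has a continuous star product.*

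*Proof.* Fix $z_0\in Z$. Replace $Ef$ by $Ef+f(z_0)(1-E1)$, and then replace $E$ by $\int_G gEg^{-1}\,dg$. Now $E$ is equivariant and $E1=1$. Extend $E$ coefficientwise to series and define
$$S:C^\infty(Z)[[\nu]]\times\mathcal A^\ell\to\mathcal A,\qquad S(c,u)=Ec+\sum_au^a\star J_a .$$

*The map $S$ is onto.* Let $f\in\mathcal A$ have constant term $f_0$. By (a), $f_0-E(f_0|_Z)=\sum u^aJ_a$ for some smooth functions $u^a$. Hence $f=S(f_0|_Z,u)+\nu f'$ with $f'\in\mathcal A$. Repeat with $f'$, and sum the resulting series.

*The value $S(c,u)$ determines $c$.* If $S(c,u)=0$, then $Ec\in L$. If $c$ were nonzero, with leading coefficient $c_k$, then $Ec$ would have leading coefficient $Ec_k$. This function does not vanish on $Z$, contrary to (L).

We may therefore define a $\mathbb K[[\nu]]$-linear map
$$R:\mathcal A\to C^\infty(Z)[[\nu]],\qquad R\big(S(c,u)\big)=c .$$
It satisfies
$$RE=\mathrm{id},\qquad \ker R=L,\qquad Rf\equiv f|_Z \pmod \nu.$$
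It is equivariant, because $E$ is equivariant and $L$ is $G$-stable.

*The map $R$ is continuous.* With the product topology, all these spaces of series are Fréchet spaces. The continuous surjection $S$ is therefore open. Since $RS$ is the projection onto the first factor, $R$ is continuous.

*The product.* By (1), every $F\in\mathcal A^G$ commutes with the $J_a$, so $L\star F\subset L$. Thus $L\cap\mathcal A^G$ is a two-sided ideal of the algebra $\mathcal A^G$. The map $R$ identifies the quotient algebra with $B[[\nu]]$, where its associative product reads
$$f*g=R(Ef\star Eg).\tag{3}$$
The unit is $R1=1$. The coefficients of (3) are continuous because $E$, $\star$ and $R$ are. Finally, for $f,g\in B$ we have $f*g=fg+O(\nu)$ and
$$f*g-g*f=\nu\{Ef,Eg\}|_Z+O(\nu^2)=\nu\{f,g\}+O(\nu^2).\qquad∎$$

## 3. The extension operator

Let $X$ be a closed subset of a manifold $N$. A *splitting* of the pair $(N,X)$ is a continuous linear operator $P$ on $C^\infty(N)$ such that
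$$Pf=f\ \text{ on }X,\qquad\text{and}\qquad Pf=0\ \text{ whenever }f|_X=0 .$$
We call the pair *split* if it has a splitting. A splitting of $(M,Z)$ descends to the operator required in (E). We make two observations.

**(i) Being split is a local property.** Suppose that near each point of $X$ the pair $(N,X)$ is diffeomorphic to an open part of a split pair. Away from $X$ this is automatic, with the zero operator. Take a locally finite family of smooth functions $\phi_i$ with $\sum\phi_i^2=1$, each compactly supported in such a neighbourhood. If $P_i$ splits the corresponding model, then $Pf=\sum\phi_iP_i(\phi_if)$ splits $(N,X)$.

**(ii) Parameters can be added.** If $P$ splits $(N,X)$, then the operator sending $f$ to the function $(s,t,x)\mapsto P\big(f(s,0,\cdot)\big)(x)$ splits
$$(\mathbb R^a\times\mathbb R^b\times N,\ \mathbb R^a\times\{0\}\times X).$$

The next lemma glues rescaled copies of a splitting on dyadic shells, a standard device on cones (see for example [11]). To obtain smoothness at the vertex, we first correct the copies so that they send polynomials to polynomials. The idea of combining interpolation of growing degree with shrinking cutoffs is borrowed from Pawłucki and Pleśniak [13].

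**Lemma 3.** *Let $X\subset\mathbb R^n$ be closed, with $0\in X$ and $tX=X$ for all $t>0$. If $(\mathbb R^n\setminus0,\,X\setminus0)$ has a splitting $P$, then $(\mathbb R^n,X)$ is split.*

*Proof.* Let $\|\cdot\|_m$ denote the supremum of all derivatives of order at most $m$. Choose a smooth function $\psi$ equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Put $\chi(x)=\psi(x)-\psi(2x)$. Then $\chi$ is supported in $\frac12\le|x|\le2$, and $\sum_{k\ge0}\chi(2^kx)=\psi(x)$ for $x\ne0$.

*Interpolation.* The polynomials vanishing on $X$ form a homogeneous ideal. Choose a graded linear projection $\pi$ of the polynomial ring with this ideal as its kernel. Then $\pi$ commutes with dilations, and $\pi p=p$ on $X$.

Let $\mathcal P_d$ be the space of polynomials of degree at most $d$. A polynomial vanishing on $X\cap\{|x|\le1\}$ vanishes on $X$. So we can choose points $x_j$ in this set whose evaluations form a basis of the dual of $\pi\mathcal P_d$. Let $h_j\in\pi\mathcal P_d$ be the dual basis, and put $\Lambda_df=\sum_jf(x_j)h_j$. Then $\Lambda_dp=\pi p$ for $p\in\mathcal P_d$.

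For $f\in C^\infty(\mathbb R^n)$ define
$$Q_df=\chi\cdot\big(\Lambda_df+P(f-\Lambda_df)\big)=\chi Pf+\sum_jf(x_j)\,\chi\cdot(h_j-Ph_j).$$
The first expression shows that
$$Q_df=\chi f\ \text{ on }X,\qquad Q_df=0\ \text{ if }f|_X=0,\qquad Q_dp=\chi\,\pi p\ \text{ for }p\in\mathcal P_d.\tag{4}$$
With $K_d=\sum_j\|\chi\cdot(h_j-Ph_j)\|_d$, the second shows that
$$\|Q_df\|_m\le\|\chi Pf\|_m+K_d\sup_{|x|\le1}|f|\qquad(m\le d).\tag{5}$$

*Gluing.* Choose integers $d(k)\to\infty$ growing so slowly that $K_{d(k)}=O(2^k)$. Put
$$f_k(x)=f(2^{-k}x),\qquad (T_kf)(x)=(Q_{d(k)}f_k)(2^kx).$$
Define $\widetilde Pf(0)=f(0)$ and
$$\widetilde Pf=(1-\psi)Pf+\sum_{k\ge0}T_kf\qquad\text{on }\mathbb R^n\setminus0 .$$
The sum is locally finite there. By (4), $\widetilde Pf=f$ on $X$, and $\widetilde Pf=0$ if $f|_X=0$.

*Smoothness at $0$.* Fix $m$. By Taylor's theorem, $f=p+\rho$ with $p\in\mathcal P_{m+1}$ and $\rho=\sum_{|\alpha|=m+2}x^\alpha g_\alpha$, where the $g_\alpha$ are smooth.

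By (4), $T_kp(x)=\chi(2^kx)\,\pi p(x)$ for all large $k$. Since also $\pi p(0)=p(0)$, the function $\widetilde Pp$ equals the polynomial $\pi p$ near $0$.

The functions $2^{k(m+2)}\rho_k=\sum_\alpha x^\alpha g_\alpha(2^{-k}x)$ form a bounded set in $C^\infty(\mathbb R^n)$. So (5) gives
$$\|T_k\rho\|_m\le2^{km}\|Q_{d(k)}\rho_k\|_m=O\big(2^{km}\cdot2^k\cdot2^{-k(m+2)}\big)=O(2^{-k}).$$
Hence $\sum T_k\rho$ converges in $C^m(\mathbb R^n)$. Its sum equals $\widetilde P\rho$ near $0$, including at $0$, where both vanish.

Thus $\widetilde Pf$ is of class $C^m$ for every $m$. Each functional $f\mapsto\widetilde Pf(x)$ is continuous, so $\widetilde P$ is continuous by the closed graph theorem. ∎

**Proposition 4.** *For every Hamiltonian action of a compact group, $(M,Z)$ is split. In particular, (E) holds.*

*Proof.* In the normal form (2), decompose the symplectic $H$-module $V$ as $V^H\oplus W$. Then $W^H=0$, and $J_V$ depends only on the component in $W$. Let $X\subset W$ be the cone $J_W^{-1}(0)$. The chart $(x,v,\mu,w)\mapsto[\exp x,\mu,v+w]$ identifies $(M,Z)$ near $z$ with an open part of
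$$\big(\mathfrak m\times V^H\times\mathfrak m^*\times W,\ \ \mathfrak m\times V^H\times\{0\}\times X\big).\tag{6}$$
By (i) and (ii), the pair $(M,Z)$ is split as soon as the pairs $(W,X)$ at all points of $Z$ are split.

We show that $(W,J_W^{-1}(0))$ is split for every compact $H$ and every symplectic $H$-module $W$ with $W^H=0$. We use induction on $H$, ordered first by dimension and then by number of components.

The case $W=0$ is trivial. Otherwise $W\setminus0$ is a Hamiltonian $H$-manifold whose stabilizers are all proper closed subgroups of $H$. By the induction hypothesis and the first paragraph, $(W\setminus0,X\setminus0)$ is split. Lemma 3 completes the induction. ∎

**Proof of Theorem A.** Lemma 1 gives (L), Proposition 4 gives (E), and Proposition 2 gives the star product.

For the graded statement, recall that for a compact connected group $G$ and a smooth Fréchet $G$-module $C$, the inclusion $C^G\subset C$ induces an isomorphism $H^\bullet(\mathfrak g)\otimes C^G\cong H^\bullet(\mathfrak g,C)$. This is [6, Theorem 2.13], which is also quoted in [2]. Hence
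$$H^\bullet(\mathfrak g,C^\infty(Z))[[\nu]]=H^\bullet(\mathfrak g)\otimes B[[\nu]],$$
and the required product is $(\alpha\otimes f)*(\beta\otimes g)=(\alpha\wedge\beta)\otimes(f*g)$. ∎

*Remark.* For the same $\star$ and the same equivariant $E$, these are exactly the products of [2]. The deformed restriction map $\operatorname{res}_\nu$ of that paper is a left inverse of $E$ that kills $L$, so it equals $R$. On cocycles $\alpha\otimes f$ with $f\in B$, the product formula of [2] then reduces to the one above.

## 4. Removing hypothesis (b)

Hypothesis (b) was used only to obtain (L), and connectedness only for the graded statement. Theorem B therefore follows from the next proposition.

**Proposition 5.** *For Fedosov's star product, (a) implies (L).*

The point is that (L) can be checked on a dense subset of $Z$. This use of reducedness is in the spirit of radial part arguments such as those of Gan and Ginzburg [5].

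We need one more fact about Fedosov's construction. Let $\mathbb W$ be the algebra of formal power series in $\nu$ and the linear coordinates on $T_zM$, with the Moyal product $\circ$. Give the coordinates degree $1$ and $\nu$ degree $2$. Evaluating Fedosov's flat sections at $z$ gives a $\mathbb K[[\nu]]$-algebra homomorphism $\tau:\mathcal A\to\mathbb W$. The degree zero term of $\tau(f)$ is $f_0(z)$. By [7, §6],
$$\tau(J_\xi)=J_\xi(z)+d_zJ_\xi+\tfrac12\nabla^2_zJ_\xi+r\big(\xi_M(z)\big).\tag{7}$$
Here $\xi_M$ is the vector field generated by $\xi$, and $r:T_zM\to\mathbb W$ is a linear map whose values have degree at least $2$.

*Proof of Proposition 5.*

**Step 1: the points with $W=0$ in (6) are dense in $Z$.** In a nonempty open subset of $Z$, choose a point $z$ whose stabilizer $H$ is minimal in the order used above. If $X\ne\{0\}$, then the points $[1,0,w]$ with $w\in X$ small and nonzero lie in the same open set and have smaller stabilizers. So $X=\{0\}$.

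In the chart (6), every linear function of $w$ therefore vanishes on $Z$. By (a), applied after a cutoff, its differential at $z$ is a linear combination of the $d_zJ_a$. These differentials vanish on $W$, because $J_W$ is quadratic. Hence $W=0$.

**Step 2: the form of $\tau(J_\xi)$ at such a point.** Now $H$ acts trivially on $V$, so the model (2) is $T^*(G/H)\times V$. Choose a basis $e_i$ of $\mathfrak m$. Choose coordinates $x^i$ on $G/H$, centred at the base point, with $\partial/\partial x^i=e_i$ there. Let $p_i$ be the conjugate momenta, and let $v^j$ be linear coordinates on $V$. We use the same letters for the induced linear coordinates on $T_zM$.

We have $J_\xi=\sum_i\xi^i(x)p_i$, where $\sum\xi^i(x)\,\partial/\partial x^i$ is the vector field of $\xi$ on $G/H$. So (7) gives
$$y_i:=\tau(J_{e_i})=p_i+(\text{terms of degree}\ge2),\qquad \tau(J_\eta)=\sum_{i,j}a^i_j\,x^jp_i\quad(\eta\in\mathfrak h).$$
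Here $(a^i_j)$ is the matrix of $\eta$ acting on $\mathfrak g/\mathfrak h$. It is traceless because $H$ is compact. Since $x^j\circ p_i=x^jp_i\pm\frac\nu2\delta^j_i$, it follows that
$$\tau(J_\eta)=\sum_{i,j} a^i_j\,x^j\circ p_i\ \in\ \mathcal N:=\sum_jx^j\circ\mathbb W\qquad(\eta\in\mathfrak h).\tag{8}$$

**Step 3: a functional that kills $L$.** The ordered monomials $\nu^kx^\alpha\circ v^\beta\circ p^\gamma$ form a homogeneous topological basis of $\mathbb W$. Replacing the $p_i$ by the $y_i$, multiplied in a fixed order, changes each monomial only by terms of higher degree. So every element of $\mathbb W$ has a unique expansion
$$\sum_{\alpha,\beta,\gamma}c_{\alpha\beta\gamma}(\nu)\;x^\alpha\circ v^\beta\circ y^\gamma .$$
Let $\lambda:\mathbb W\to\mathbb K[[\nu]]$ pick out $c_{000}$. This map is $\mathbb K[[\nu]]$-linear and continuous for the degree filtration. It kills the right ideal $\mathcal N$, because the $x^j$ commute with one another.

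We claim that $\lambda(F\circ\tau(J_\xi))=0$ for all $F\in\mathbb W$ and $\xi\in\mathfrak g$. By continuity we may take $F=x^\alpha\circ v^\beta\circ y^\gamma$.

By (1), the commutator of any two elements $\tau(J_\xi)$ is $\nu$ times another such element. Use these relations to reorder $y^\gamma\circ\tau(J_\xi)$, moving the factors from $\mathfrak h$ to the left. Each commutator replaces two factors by one, so the empty product never appears. The result is a finite $\mathbb K[\nu]$-linear combination of terms of two kinds:

* ordered monomials $y^\delta$ with $\delta\neq0$;
* products that begin with some $\tau(J_\eta)$, $\eta\in\mathfrak h$, and so lie in $\mathcal N$ by (8).

Now multiply on the left by $x^\alpha\circ v^\beta$. Terms of the first kind are killed by $\lambda$ by definition. Terms of the second kind stay in $\mathcal N$, because $x^\alpha\circ v^\beta$ commutes with every $x^j$. This proves the claim.

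Thus $\lambda\tau$ vanishes on $L$, while $\lambda\tau(f)\equiv f_0(z)\pmod\nu$ for all $f\in\mathcal A$. If $u=\nu^ku_k+O(\nu^{k+1})$ lies in $L$, then
$$0=\lambda\tau(u)=\nu^ku_k(z)+O(\nu^{k+1}),$$
so $u_k(z)=0$. By Step 1 this holds on a dense subset of $Z$, and hence on all of $Z$. ∎
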